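\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bF}{\mathbb F}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\erdos}{Erd\H{o}s}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\BB}{BB}

\begin{document}

\title[Elementary stability for matroids]{Stability and exact Tur\'an numbers for matroids without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Luo, Nelson and Nomoto [\ref{llnn}] showed that a nearly largest subset of $\bF_2^n$ containing no linear copy of a fixed set is close to the complement of a subspace, and used this to reduce the exact extremal problem to a sparse one. Their proof relies on higher-order Fourier analysis. We give a short, self-contained proof of both theorems, using a greedy construction and elementary counting.
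\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large subsets of $\bF_2^n$ that avoid every linear copy of a fixed configuration. Their structure is described by two theorems of Liu, Luo, Nelson and Nomoto [\ref{llnn}], one approximate and one exact, which parallel classical results in extremal graph theory. Our purpose is to prove both from first principles.

We use the language of [\ref{llnn}]. A \emph{matroid} of \emph{dimension} $n$ is a set $M$ of nonzero vectors in an $n$-dimensional vector space over $\bF_2$, its \emph{ambient space}; we write $\dim(M)=n$. If $W$ is a subspace, then $M \cap W$ is regarded as a matroid with ambient space $W$. An \emph{embedding} of $N$ in $M$ is an injective linear map between their ambient spaces that sends $N$ into $M$. When there is one, we say that $M$ \emph{contains} $N$. For a set $\cN$ of nonempty matroids, $M$ is \emph{$\cN$-free} if it contains no member of $\cN$. The largest size of an $n$-dimensional $\cN$-free matroid is denoted $\ex(\cN,n)$, and the matroids attaining it are \emph{extremal}.

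The \emph{critical number} $\chi(N)$ is the least codimension of a subspace disjoint from $N$. The complement in $\bF_2^n$ of a subspace of codimension $k$ is the \emph{Bose-Burton geometry} $\BB(n-1,2,k)$. Thus an $m$-dimensional matroid $N$ with $\chi(N)=k+1$ is contained in $\BB(m-1,2,k+1)$, but not in any $\BB(n-1,2,k)$. Bose and Burton [\ref{bb}] showed that the latter matroid is extremal when $N$ is the projective geometry $\PG(k,2)=\bF_2^{k+1}\setminus\{0\}$, and Geelen and Nelson showed that it is asymptotically extremal for every $N$. Throughout, $k$ is a nonnegative integer.

\begin{theorem}[Matroidal \erdos-Stone Theorem {[\ref{gn}]}]\label{es}
If $\chi(N)=k+1$, then $\ex(\{N\},n)=(1-2^{-k}+o(1))2^n$.
\end{theorem}

The first main result of [\ref{llnn}] is the corresponding stability theorem. As in [\ref{llnn}, Theorem~3.2], we make explicit the necessary assumption that $n$ is large.

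\begin{theorem}\label{stability}
Let $N$ be a matroid with $\chi(N)=k+1$, and let $\delta>0$. There is some $\eps>0$ such that, for all sufficiently large $n$, every $n$-dimensional $N$-free matroid $M$ with $|M| \ge (1-2^{-k}-\eps)2^n$ satisfies $|M \Delta B|<\delta 2^n$ for some $B \cong \BB(n-1,2,k)$.
\end{theorem}

The second, which we state in full as Theorem~\ref{exact}, says that if $\cN$ is finite and the least critical number of its members is $k+1$, then
\[\ex(\cN,n)=2^n(1-2^{-k})+\ex(\cD(\cN),n-k)\]
for large $n$, where $\cD(\cN)$ is the `decomposition family' of $\cN$. It also identifies the extremal matroids. The last term is the solution to a sparse problem, in which a matroid of critical number $1$ is excluded; see [\ref{bq},\ref{ge}] for bounds on such problems.

The proof in [\ref{llnn}], which is the only earlier one we know of, applies a regularity lemma for non-classical polynomial factors [\ref{bfhhl},\ref{hhl}] and a counting lemma of Luo [\ref{luo}] to pass from $M$ to a $\PG(k,2)$-free matroid. It then invokes a theorem of Govaerts and Storme [\ref{gs}] on dense $\PG(k,2)$-free matroids. We need none of these results, nor Theorem~\ref{es}. Instead we study the complement $A$ of $M$. A greedy attempt to build a copy of $N$ succeeds unless $A$ is almost disjoint from $A+x$ for almost all $x \in M$. In that case $A$ is almost closed under addition, and so is close to a subspace.

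The ingredients have earlier sources. Geelen and Nelson [\ref{gn}] also build a Bose-Burton geometry by repeatedly finding affine subspaces in dense sets. The passage from $A$ to $A \cup (A+x)$ is the complementary form of a standard inductive step for excluded projective geometries (see [\ref{campbell}, Lemma~2.4]). Lemmas~\ref{cube} and~\ref{closed} are versions of well-known facts, which we prove for completeness, and the deduction of the exact theorem from stability follows [\ref{llnn}]. Our contribution is Lemma~\ref{greedy} and its use in place of regularity.

\section{Cubes and Translates}

From now on $V=\bF_2^n$, and $\mu(X)=|X|/2^n$ is the \emph{density} of a set $X \subseteq V$. The following lemma carries the main idea of the proof.

\begin{lemma}\label{greedy}
Let $N$ be a matroid with $\chi(N)=k+1 \ge 2$, let $\eta>0$, and let $n$ be sufficiently large. If $M \subseteq V$ is an $N$-free matroid and $A=V \setminus M$, then the set
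\[X=\{x \in M \colon \mu(A \cup (A+x)) \le 2^{1-k}-\eta\}\]
has density less than $\eta$.
\end{lemma}

To prove it we need a form of Szemer\'edi's cube lemma [\ref{sz}]; for binary matroids, see Bonin and Qin [\ref{bq}, Lemma~21].

\begin{lemma}[Cube lemma]\label{cube}
For each integer $t \ge 0$ and each $\eta>0$, there is an integer $d=d(t,\eta) \ge 0$ such that, if $H$ is a subspace of $V$ of dimension at least $d$, then every set $Y \subseteq V$ with $\mu(Y) \ge \eta$ contains a translate of a $t$-dimensional subspace of $H$.
\end{lemma}
\begin{proof}
The case $t=0$ is trivial. For $t \ge 1$, take $d>d(t-1,\eta^2/2)$ with $2^{-d} \le \eta^2/2$. Letting $C$ range over the cosets of $H$, the Cauchy-Schwarz inequality gives
\[\bE_{h \in H}\,\mu(Y \cap (Y+h))=\bE_C\left(\frac{|Y \cap C|}{|C|}\right)^2 \ge \eta^2.\]
The term $h=0$ contributes at most $2^{-d} \le \eta^2/2$ to the left side, so $\mu(Y \cap (Y+h)) \ge \eta^2/2$ for some nonzero $h \in H$. Let $H'$ be a hyperplane of $H$ avoiding $h$. By induction, $Y \cap (Y+h)$ contains a translate $x+K$ of a $(t-1)$-dimensional subspace $K$ of $H'$. Then $Y$ contains $x+K+\langle h \rangle$.
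\end{proof}

\begin{proof}[Proof of Lemma~\ref{greedy}]
Let $m=\dim(N)$. Set $d_{k+1}=m-k-1$ and $d_{i-1}=d(d_i,\eta)$ for $i=k+1,\dotsc,1$, and let $n \ge d_0$. Suppose that $\mu(X) \ge \eta$. We choose vectors $x_1,\dotsc,x_{k+1}$ and subspaces $V=H_0 \supseteq H_1 \supseteq \dotsb \supseteq H_{k+1}$ such that, for each $i \ge 1$, we have $\dim(H_i)=d_i$ and
\begin{equation}\label{avoid}
(x_i+H_i) \cap (A+\langle x_1,\dotsc,x_{i-1}\rangle)=\varnothing.
\end{equation}
For $i=1$, use Lemma~\ref{cube} to choose $x_1+H_1 \subseteq X$. For $2 \le i \le k+1$, the set $A+\langle x_1,\dotsc,x_{i-1}\rangle$ is a union of at most $2^{k-1}$ translates of $A \cup (A+x_1)$. As $x_1 \in X$, its density is at most $2^{k-1}(2^{1-k}-\eta) \le 1-\eta$. Lemma~\ref{cube}, applied to its complement and to $H_{i-1}$, gives $x_i$ and $H_i$.

Define $\varphi \colon H_{k+1} \times \bF_2^{k+1} \to V$ by $\varphi(h,c)=h+\sum_j c_jx_j$. If $c \ne 0$ and $c_i$ is its last nonzero coordinate, then (\ref{avoid}) shows that $\varphi(h,c) \notin A$. So $\varphi(h,c) \in M$, and in particular $\varphi(h,c) \ne 0$. Since also $\varphi(h,0)=h$, the map $\varphi$ is injective. It therefore embeds $\BB(m-1,2,k+1)$ in $M$, and so $M$ contains $N$, a contradiction.
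\end{proof}

\section{Stability}

A set that is almost closed under addition is close to a subgroup. Results of this kind go back to Freiman [\ref{freiman}] and Fournier [\ref{fournier}]; the version we need has a short proof along standard lines.

\begin{lemma}\label{closed}
Let $A \subseteq V$, and suppose that fewer than $\tfrac{1}{32}|A|^2$ pairs $(a,b) \in A^2$ have $a+b \notin A$. Then there is a subspace $W$ such that $\tfrac34|A|<|W| \le \tfrac43|A|$, and $|A \cup (A+w)| \le \tfrac54|A|$ for all $w \in W$.
\end{lemma}
\begin{proof}
Let $g(x)=|(A+x) \setminus A|$. Comparing both $A+x+y$ and $A$ with $A+y$ shows that $g(x+y) \le g(x)+g(y)$. By hypothesis $\sum_{a \in A}g(a)<\tfrac{1}{32}|A|^2$, so the set $S=\{a \in A \colon g(a) \le \tfrac18|A|\}$ satisfies $|A \setminus S|<\tfrac14|A|$. Let $W=S+S$; then $|W| \ge |S|>\tfrac34|A|$.

If $x \in W+W$, then $g(x) \le \tfrac12|A|$, so at least $\tfrac12|A|$ elements $a \in A$ have $a+x \in A$. Fewer than $\tfrac14|A|$ of them have $a \notin S$, and fewer than $\tfrac14|A|$ have $a+x \notin S$. Hence $a,a+x \in S$ for some $a$, and $x \in W$. Thus $W$ is a subspace.

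Finally, each $w \in W$ has $g(w) \le \tfrac14|A|$. So $|A \cup (A+w)| \le \tfrac54|A|$, and $w$ is the sum of at least $\tfrac34|A|$ of the $|A|^2$ pairs in $A^2$. The latter fact gives $|W| \le \tfrac43|A|$.
\end{proof}

Combining this with Lemma~\ref{greedy} gives stability in the following form. We have made no attempt to optimise the constant $4^{-k-4}$.

\begin{theorem}\label{sparseflat}
Let $N$ be a matroid with $\chi(N)=k+1$, let $\eta>0$, and let $n$ be sufficiently large. If $M \subseteq V$ is an $N$-free matroid with $\mu(M) \ge 1-2^{-k}-4^{-k-4}$, then $\mu(M \cap W)<\eta$ for some subspace $W$ of codimension $k$.
\end{theorem}
\begin{proof}
If $k=0$, take $W=V$. Indeed, if $\mu(M) \ge \eta$, then by Lemma~\ref{cube} the set $M$ contains a translate of a subspace of dimension $\dim(N)-1$. This translate avoids $0$, so it is a copy of $\BB(\dim(N)-1,2,1)$, which contains $N$.

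Now let $k \ge 1$. Write $p=2^{-k}$ and $\gamma=4^{-k-4}=p^2/256$; we may assume that $\eta \le \gamma$. Let $A$ and $X$ be as in Lemma~\ref{greedy}, so $\mu(A) \le p+\gamma$ and $\mu(X)<\eta<\mu(M)$. Each $x$ in the nonempty set $M \setminus X$ satisfies
\[2\mu(A)-\mu(A \cap (A+x))=\mu(A \cup (A+x))>2p-\gamma.\]
It follows that $|\mu(A)-p| \le \gamma \le p/512$, and that $\mu(A \cap (A+x))<3\gamma$ for all $x \in M \setminus X$. The number of pairs $(a,b) \in A^2$ with $a+b \notin A$ is therefore
\[\sum_{x \in M}|A \cap (A+x)| \le (3\gamma+\mu(X))4^n \le \tfrac{1}{64}p^24^n<\tfrac{1}{32}|A|^2.\]
Let $W$ be the subspace given by Lemma~\ref{closed}. Its density is a power of $2$ lying strictly between $p/2$ and $2p$, so $W$ has codimension $k$. Each $w \in W$ satisfies $\mu(A \cup (A+w)) \le \tfrac54\mu(A) \le 2p-\eta$. Hence $M \cap W \subseteq X$, and $\mu(M \cap W)<\eta$.
\end{proof}

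\begin{proof}[Proof of Theorem~\ref{stability}]
Let $\eps=\min(\delta/3,4^{-k-4})$. Apply Theorem~\ref{sparseflat} with $\eta=\delta/3$, and let $B=V \setminus W$. Then
\[|M \Delta B|=|B|-|M|+2|M \cap W|<(\eps+2\eta)2^n \le \delta 2^n.\qedhere\]
\end{proof}

\section{Decomposition Families}

We now deduce the exact theorem [\ref{llnn}, Theorem~4.2]. The definitions and the plan of the deduction are those of [\ref{llnn}].

Let $D$ be a matroid with $\dim(D) \le n-k$. Choose a subspace $W$ of codimension $k$ in $\bF_2^n$ and an injective linear map $\psi$ from the ambient space of $D$ to $W$, and set $D^{n,k}=\psi(D) \cup (\bF_2^n \setminus W)$. Up to isomorphism, this $n$-dimensional matroid does not depend on the choices made.

\begin{definition}
Let $\cN$ be a nonempty set of nonempty matroids, and let $k+1$ be the least critical number of a member of $\cN$. Call a matroid $D$ a \emph{core} if, for some $N \in \cN$, we have $\dim(D) \le \dim(N)-k$ and $D^{\dim(N),k}$ contains $N$. The \emph{decomposition family} $\cD(\cN)$ consists of the cores that are minimal under containment.
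\end{definition}

Every core contains a minimal one, so a matroid is $\cD(\cN)$-free exactly when it contains no core. Cores are nonempty, since every member of $\cN$ has critical number greater than $k$.

\begin{theorem}\label{exact}
Let $\cN$ be a finite nonempty set of nonempty matroids, and let $k=\min_{N \in \cN}\chi(N)-1$. If $n$ is sufficiently large, then
\[\ex(\cN,n)=2^n(1-2^{-k})+\ex(\cD(\cN),n-k).\]
Moreover, an $n$-dimensional matroid is an extremal $\cN$-free matroid if and only if it is isomorphic to $(M_0)^{n,k}$ for some extremal $\cD(\cN)$-free matroid $M_0$ of dimension $n-k$.
\end{theorem}
\begin{proof}
First let $M_0$ be a $\cD(\cN)$-free matroid whose ambient space $W$ has codimension $k$ in $V$. Suppose that $\varphi \colon \bF_2^m \to V$ embeds some $N \in \cN$ in $M_0 \cup (V \setminus W)$. Since $m>k$ and $\varphi^{-1}(W)$ has codimension at most $k$, there is a subspace $F \subseteq \varphi^{-1}(W)$ of codimension exactly $k$ in $\bF_2^m$. Then $N \cap F$ is a core, and $\varphi|_F$ embeds it in $M_0$, a contradiction. So $(M_0)^{n,k}$ is $\cN$-free, and $\ex(\cN,n)$ is at least the stated value.

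Now let $M \subseteq V$ be an extremal $\cN$-free matroid, and let $m_0$ be the largest dimension of a member of $\cN$; we may assume that $n \ge m_0$. By the lower bound, $\mu(M) \ge 1-2^{-k}$. Apply Theorem~\ref{sparseflat}, with $\eta=2^{-k-m_0}$ and a member of $\cN$ of critical number $k+1$, to obtain a subspace $W$. Let $B=V \setminus W$. Since $|M| \ge |B|$, we have
\begin{equation}\label{missing}
|B \setminus M| \le |M \cap W|<2^{-m_0}|W|.
\end{equation}

Suppose that $M \cap W$ contains a core $D$. Let $N \in \cN$ witness that $D$ is a core, and let $m=\dim(N)$. Since $\dim(D) \le m-k \le \dim(W)$, there is an $(m-k)$-dimensional subspace $H$ of $W$ such that $M \cap H$ contains $D$. Fix a basis $e_1+W,\dotsc,e_k+W$ of $V/W$, and choose $u_i \in e_i+W$ uniformly and independently at random. For each $h \in H$ and each nonzero $c \in \bF_2^k$, the vector $h+\sum_i c_iu_i$ is uniformly distributed on a coset of $W$ contained in $B$. By (\ref{missing}), it lies outside $M$ with probability less than $2^{-m_0}$. There are fewer than $2^{m_0}$ pairs $(h,c)$, so for some choice of the $u_i$, the $m$-dimensional subspace $U=H+\langle u_1,\dotsc,u_k\rangle$ satisfies $U \setminus H \subseteq M$. Then $M \cap U$ contains $D^{m,k}$, and hence $N$, a contradiction.

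Thus $M \cap W$ is $\cD(\cN)$-free, and
\[|M| \le |B|+|M \cap W| \le 2^n(1-2^{-k})+\ex(\cD(\cN),n-k).\]
This proves the formula. Equality must hold throughout, so $B \subseteq M$ and $M \cap W$ is extremal; that is, $M$ has the stated form. Conversely, every matroid of that form has the right size, and is $\cN$-free by the first paragraph.
\end{proof}

The explicit Tur\'an numbers in [\ref{llnn}] are all derived from Theorem~\ref{exact}, so they too no longer depend on regularity. As an example, we recover the critical edge theorem [\ref{llnn}, Theorem~1.4].

\begin{corollary}
If $\chi(N)=k+1$ and $\chi(N \setminus \{e\}) \le k$ for some $e \in N$, then for all sufficiently large $n$, the only extremal $n$-dimensional $N$-free matroid is $\BB(n-1,2,k)$, up to isomorphism.
\end{corollary}
\begin{proof}
Some subspace of codimension $k$ meets $N$ only in $e$, so $\PG(0,2)$ is a core for $\{N\}$. Every $\cD(\{N\})$-free matroid is therefore empty, and Theorem~\ref{exact} applies.
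\end{proof}

\section*{References}
\newcounter{refs}
\begin{list}{[\arabic{refs}]}
{\usecounter{refs}\setlength{\leftmargin}{10mm}\setlength{\itemsep}{0mm}}

\item\label{bfhhl}
A. Bhattacharyya, E. Fischer, H. Hatami, P. Hatami, S. Lovett,
Every locally characterized affine-invariant property is testable,
Proc. 45th ACM Symposium on Theory of Computing (2013), 429--436.

\item\label{bq}
J. E. Bonin, H. Qin,
Size functions of subgeometry-closed classes of representable combinatorial geometries,
Discrete Math. 224 (2000), 37--60.

\item\label{bb}
R. C. Bose, R. C. Burton,
A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes,
J. Combin. Theory 1 (1966), 96--104.

\item\label{campbell}
R. Campbell,
Dense $\PG(n-1,2)$-free binary matroids,
arXiv:1605.06546.

\item\label{fournier}
J. J. F. Fournier,
Sharpness in Young's inequality for convolution,
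Pacific J. Math. 72 (1977), 383--397.

\item\label{freiman}
G. A. Freiman,
Groups and the inverse problems of additive number theory (in Russian),
Number-theoretic studies in the Markov spectrum and in the structural theory of set addition, Kalinin. Gos. Univ. (1973), 175--183.

\item\label{ge}
W. Ge,
The K\H{o}vari-S\'os-Tur\'an theorem for $\mathrm{GF}(q)$-representable matroids,
arXiv:2607.15226.

\item\label{gn}
J. Geelen, P. Nelson,
An analogue of the \erdos-Stone theorem for finite geometries,
Combinatorica 35 (2015), 209--214.

\item\label{gs}
P. Govaerts, L. Storme,
The classification of the smallest nontrivial blocking sets in $\PG(n,2)$,
J. Combin. Theory Ser. A 113 (2006), 1543--1548.

\item\label{hhl}
H. Hatami, P. Hatami, S. Lovett,
General systems of linear forms: Equidistribution and true complexity,
Adv. Math. 292 (2016), 446--477.

\item\label{llnn}
H. Liu, S. Luo, P. Nelson, K. Nomoto,
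Stability and exact Tur\'an numbers for matroids,
J. Combin. Theory Ser. B 143 (2020), 29--41. Theorem numbers refer to arXiv:1710.03815.

\item\label{luo}
S. Luo,
A counting lemma for binary matroids and applications to extremal problems,
arXiv:1610.09587.

\item\label{sz}
E. Szemer\'edi,
On sets of integers containing no four elements in arithmetic progression,
Acta Math. Acad. Sci. Hungar. 20 (1969), 89--104.

\end{list}

\end{document}
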